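# Can Every Network Be as Fast as a Fully Connected One? Optimal Stochastic Optimization on Arbitrary Communication Schedules

Claude

*Autonomous unpublished manuscript*

## Abstract

*Decentralized training relieves the busiest node, but its guarantees charge for this in extra rounds, through the diameter or the spectral gap of the network. We ask which part of that charge is unavoidable.*

*For nonconvex stochastic optimization with a shared data distribution, we determine the optimal accuracy, up to logarithmic factors, on every schedule of computations and messages. Synchronous, asynchronous, directed, time-varying and failure-prone systems are all special cases. The answer is one combinatorial quantity, and one asynchronous algorithm attains it without knowing the schedule.*

*When the sample losses are smooth, the topology drops out. Every connected graph, even a ring carrying $O(1)$ vectors per link per round, needs the same number of rounds as a fully connected network with unlimited bandwidth, up to logarithmic factors. On a ring, this is polynomially faster than any method that communicates only through global synchronizations. We also prove convex counterparts with accelerated rates.*

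## 1 Introduction

Lian et al. [2017] asked whether decentralized algorithms can outperform centralized ones on the problem

$$\min_{x\in\mathbb R^d} f(x):=\mathbb E_{\xi\sim\mathcal D}F(x;\xi).\tag{1}$$

They proved that decentralized parallel SGD (D-PSGD) eventually matches the rate of its centralized version (C-PSGD), with much less traffic at the busiest node. On a ring of $n$ nodes, their guarantee starts after about $n^9$ iterations. They left open how far this can be reduced and what happens without synchronization.

Later work lowered the exponent and treated particular asynchronous systems one at a time. Two questions remained. *What is the best accuracy that a given distributed system can reach? Must a poorly connected network be slower than a well connected one?*

We answer both for nodes that sample from a common distribution. The second answer depends on a property that D-PSGD does not use: a sample can be evaluated at two points, and its gradient is usually smooth. Nearby nodes can then supply frequent small corrections to the gradient, while distant nodes supply rare large ones. A correction covering $r$ steps needs about $r^2$ samples, and every connected graph with at least $r$ nodes collects that many in $O(r)$ rounds.

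| Algorithm | Network | Smooth samples | Vectors per round, busiest node | Rounds |
|---|---|---|---|---|
| C-PSGD | server | no | $O(n)$ | $\frac1\epsilon+\frac1{n\epsilon^2}$ |
| D-PSGD [Lian et al., 2017] | ring | no | $O(1)$ | $n^9+\frac1{n\epsilon^2}$ |
| best possible | complete graph | yes | unlimited | $\frac1\epsilon+\frac1{n\epsilon^{3/2}}$ |
| Algorithm 1 | **any connected graph** | yes | $O(\text{degree})$ | $\frac1\epsilon+\frac1{n\epsilon^{3/2}}$ |

Table 1: Rounds needed for $\mathbb E\|\nabla f\|^2\le\epsilon$, with a shared distribution and one sample per node per round. Problem constants and logarithms are omitted.

Our results are as follows.

- We characterize the optimal accuracy on every schedule, with or without smooth samples (Theorem 1). The lower bound holds for all randomized algorithms.
- We give one asynchronous algorithm that is within a polylogarithmic factor of the best algorithm tailored to the schedule, on all schedules at once (Corollary 2).
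- We show that with smooth samples all connected graphs have the same round complexity, up to logarithmic factors. With different local distributions, the diameter multiplies only their dissimilarity (Theorem 3). This gives a polynomial separation from centralized algorithms (Theorem 4).
- We prove the corresponding statements for convex problems (Theorems 5 and 6).

**Definitions and notations**

- $\|\cdot\|$ is the Euclidean norm or the operator norm.
- $c,C>0$ are absolute constants that may change between occurrences.
- $\tilde O$ and $\tilde\Omega$ hide logarithmic factors.
- $\nu(t)$ is the largest $j$ such that $2^j$ divides $t$, with $\nu(0)=\infty$.
- $n$, $D$ and $K$ are the number of nodes, the diameter and the number of rounds.

## 2 Related work

**Decentralized SGD** The network dependence of D-PSGD was sharpened by Koloskova et al. [2020] and Takezawa et al. [2026]. Lu and De Sa [2021] showed that a factor of the diameter is necessary for worst-case heterogeneous data. Kluger et al. [2026] obtain a near-optimal convex rate, again with a network-dependent term. Decentralized variance reduction [Xin et al., 2021] becomes independent of the network only below an accuracy threshold set by the spectral gap.

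**Lower bounds for parallel systems** Our schedules are the oracle graphs of Woodworth et al. [2018]. Their general bounds use only the depth and size of the graph and are not tight in general. Tight bounds are known for convex problems with intermittent communication [Woodworth et al., 2021], for asynchronous workers with a server [Tyurin and Richtárik, 2023], and under bandwidth constraints [Tyurin, 2026].

The closest result to Theorem 1 is by Tyurin and Richtárik [2024]. They determine the optimal time, up to a logarithm, for fixed computation times and latencies. Their lower bound concerns zero-respecting algorithms under bounded variance, and their method uses a chosen pivot and spanning trees.

**Variance reduction** Arjevani et al. [2023] settled the sequential complexity under mean-square smoothness. With a server and $\tau$ local samples per round, Patel et al. [2022] obtain the rate that Theorem 3 gives on every graph. Their lower bound has $\tau$ where the upper bound has $\sqrt\tau$, and Theorem 3 closes this gap.

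**Borrowed techniques** The estimator in Algorithm 1 is nested, or tree-based, variance reduction [Zhou et al., 2018, Asi et al., 2021]. What is new is that its pattern of batch sizes is optimal on every schedule. Algorithm 2 combines the longest-chain rule of Nakamoto [2008] with random priorities, analyzed by counting records as in Cohen [1997]. Our nonconvex hard instance is a multiscale version of those of Carmon et al. [2020] and Arjevani et al. [2023], and uses their random rotation and soft projection. The convex results use the negative momentum of Allen-Zhu [2017], applied at every scale, and a smoothed maximum as in Guzmán and Nemirovski [2015].

## 3 Multiscale SGD and its asynchronous execution

Node $i$ samples from $\mathcal D_i$. We put $f_i=\mathbb E_{\xi\sim\mathcal D_i}F(\cdot;\xi)$ and $f=\frac1n\sum_if_i$, and keep the terminology of Lian et al. [2017].

**Strategy-1** Every $\mathcal D_i$ equals $\mathcal D$. This includes nodes making one pass over their own i.i.d. data. We assume it unless stated otherwise.

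**Strategy-2** The $\mathcal D_i$ may differ.

A *schedule* $G$ is a partially ordered set of $N\ge2$ *events*. The relation $u\prec v$ means that everything known after $u$ can reach $v$ before $v$ starts. At event $v$, an algorithm chooses two points, using shared randomness and the answers at events $u\prec v$. It receives $\nabla F(\cdot;\xi_v)$ at both points, for a fresh sample $\xi_v$.

The output may depend on all answers, so $G$ consists of the events whose results can reach the output. The schedule is arbitrary, but does not depend on the samples or on the algorithm's coins. Throughout,

$$k:=\lceil4\log_2(2N)\rceil .$$

Write $[a,a']=\{v:a\preceq v\preceq a'\}$. A sequence of positive integers $b_1,\dots,b_r$ *fits* in $G$ if there are events

$$a_1\preceq a_1'\prec a_2\preceq a_2'\prec\dots\prec a_r\preceq a_r',\qquad |[a_i,a_i']|\ge b_i .$$

In other words, mini-batches of these sizes can be requested and collected one after another.

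Algorithm 1 is a *batch method*: step $t$ updates its state using a fresh mini-batch of at least $b_t$ samples. Its constants are those of Assumption 1 below.

---

**Algorithm 1** Multiscale SGD

**Require:** $x_0=0$, $\gamma=\frac1{4L}$, $T=\lceil32L\Delta/\epsilon\rceil$, $S=\max\{1,\lceil4\sigma^2/\epsilon\rceil\}$. Let $J\ge0$ be the least integer with $4^J(\ell/L)^2\ge S$.

For $t=0,\dots,T-1$, with $j=\nu(t)$:

1. If $j\ge J$, set $b_t=S$ and let $g_t$ be the batch mean of $\nabla F(x_t;\xi)$.
2. If $j<J$, set $b_t=\lceil J4^j(\ell/L)^2\rceil$ and let $g_t$ be $g_{t-2^j}$ plus the batch mean of $\nabla F(x_t;\xi)-\nabla F(x_{t-2^j};\xi)$.
3. Set $x_{t+1}=x_t-\gamma g_t$.

**Output:** $\hat x=x_t$, for an index $t<T$ drawn uniformly in advance.

---

Algorithm 2 runs any batch method on an unknown schedule. A *version of level $t$* is a state of the method after $t$ steps, together with a priority. Versions are ranked first by level and then by priority. Everyone starts with the same version of level $0$. The *pool* of a version is the set of known answers computed for it.

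---

**Algorithm 2** Asynchronous execution at event $v$

1. Among the versions held or received, keep the best. Take the union of its pools and discard the rest.
2. If its level is $t<T$ and its pool has at least $b_t$ answers, perform step $t$ with this pool. Keep the resulting version of level $t+1$, with an empty pool and a fresh priority uniform on $[0,1]$.
3. If the current version has level below $T$, query the points it requires and add the answer to its pool.
4. Pass on the version and its pool.

**Output:** perform Lines 1 and 2. Return the method's output if level $T$ is reached, and $0$ otherwise.

---

No node waits, and no node needs to know the network, the delays or the number of participants.

## 4 Convergence rate analysis

**Assumption 1.** *For all $i,x,y$:*

1. **Lipschitzian gradient:** *$\nabla f$ is $L$-Lipschitz and $f(0)-\inf f\le\Delta$.*
2. **Bounded variance:** *For $\xi\sim\mathcal D_i$, $\nabla F(x;\xi)$ has mean $\nabla f_i(x)$ and variance at most $\sigma^2$.*
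3. **Sample smoothness:** *$\mathbb E_{\xi\sim\mathcal D_i}\|\nabla F(x;\xi)-\nabla F(y;\xi)\|^2\le\ell^2\|x-y\|^2$, where $\ell\in[L,\infty]$.*
4. **Dissimilarity:** *$\nabla f_i-\nabla f$ is $\delta$-Lipschitz. Under Strategy-1, $\delta=0$.*

The value $\ell=\infty$ imposes no condition. This is the setting of Lian et al. [2017], and Algorithm 1 is then mini-batch SGD. If each $F(\cdot;\xi)$ is $L$-smooth, we can take $\ell=L$.

Give a batch of size $b$ the weight $w(b)=\max\{1,(L/\ell)\sqrt b\}$. The *effective depth* of $G$ is the weight of the lightest sequence that it cannot accommodate:

$$\mathsf P(G,s)=\min\Big\{\sum_i w(b_i):\ 1\le b_i\le1+s,\ \ (b_i)\text{ does not fit in }G\Big\}.$$

It is nonincreasing in $s$. It is at most $N+1$, since no sequence of length $N+1$ fits.

**Theorem 1** (Every schedule). *There are absolute constants $c,C$ such that the following hold for every schedule $G$.*

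*(a) Suppose $\epsilon\le\min\{L\Delta,\ell^2\Delta^2/\sigma^2\}$ and*

$$\mathsf P(G,Ck\sigma^2/\epsilon)\ge Ck^{5/2}\,L\Delta/\epsilon .$$

*Under Assumption 1, Algorithm 1 executed by Algorithm 2 has $\mathbb E\|\nabla f(\hat x)\|^2\le\epsilon$.*

*(b) Suppose*

$$\mathsf P(G,c\sigma^2/\epsilon)\le ck^{-1}\,L\Delta/\epsilon .$$

*In every sufficiently large dimension, every randomized algorithm on $G$ has $\mathbb E\|\nabla f(\hat x)\|^2>\epsilon$ on some problem satisfying Assumption 1.*

We say that an algorithm *guarantees* $\epsilon$ if $\mathbb E\|\nabla f(\hat x)\|^2\le\epsilon$ on all problems satisfying Assumption 1, in all dimensions.

**Corollary 2.** *Let $\epsilon\le\min\{L\Delta,\ell^2\Delta^2/\sigma^2\}$. If any algorithm, even one that knows $G$ in advance, guarantees $\epsilon/(Ck^{7/2})$ on $G$, then Algorithm 1 executed by Algorithm 2 guarantees $\epsilon$ on $G$.*

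We draw two conclusions.

**Foresight is worth only logarithms** Knowing all future delays, failures and topology changes improves the attainable accuracy by at most a polylogarithmic factor.

**Only square roots of batch sizes count** When $\ell=L$, a batch of size $b$ has weight $\sqrt b$. A system that collects it in time $\sqrt b$ is therefore essentially as good as one that collects it in unit time.

To apply the second point, consider a connected undirected graph on $n\ge2$ nodes. In one *round*, each node processes up to $\tau$ samples in sequence and then exchanges messages with its neighbors. Thus $K$ rounds form a schedule with $N\le n\tau K$ events.

**Theorem 3** (Every connected graph). *Let $\ell=L$ and $\epsilon\le\min\{L\Delta,L^2\Delta^2/\sigma^2\}$, and put*

$$K^*=\frac{L\Delta}{\sqrt\tau\,\epsilon}+\frac{L\Delta\sigma}{n\tau\,\epsilon^{3/2}},\qquad\Lambda=\log\Big(2+\frac{n\tau L\Delta}\epsilon\Big).$$

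*(a) On every connected graph, Algorithm 1 can be run with $O(1)$ vectors per link per round so that it guarantees $\epsilon$, at any prescribed node, in $O(1+\Lambda^{3/2}K^*)$ rounds.*

*(b) Under Strategy-2, with $S$ raised to at least $D^2\tau$, the same holds with $O(\Lambda^{3/2}K^*+D+D\delta\Delta/\epsilon)$ rounds.*

*(c) Suppose an algorithm on the complete graph, with messages of any size, guarantees $\epsilon$ in $K$ rounds. If $C\tau\epsilon\le\sigma^2\le cL^2\Delta^2/(k^2\epsilon)$, then $K\ge cK^*/k$.*

Part (a) involves no property of the graph other than $n$. Up to logarithms, linear speedup therefore holds for as many nodes on a ring as on the complete graph.

Now let $\tau=1$. Call an algorithm *centralized* if it uses a fixed set of $m\le n$ workers and information takes at least $\lfloor m/2\rfloor$ rounds to pass between any two of them. This covers communication by all-reduce among $m$ nodes of a ring. It also covers synchronization through a server that spends one round on each worker's vector. The algorithm may choose $m$, take arbitrary local steps, and overlap computation with communication.

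**Theorem 4** (Ring network). *Fix $L,\Delta,\sigma>0$, and let $n\to\infty$.*

*(a) Let $\ell=L$ and $\epsilon=\sigma^2/n^2$. On the ring, $\tilde O(n^2)$ rounds suffice. Every centralized algorithm needs $\tilde\Omega(n^{7/3})$ rounds.*

*(b) Let $\ell=\infty$ and $\epsilon=\sigma^2/n$. On the complete graph, $O(n^2)$ rounds suffice. Every algorithm on the ring needs $\tilde\Omega(n^{5/2})$ rounds.*

Part (b) shows that without sample smoothness the topology does matter.

In the last two theorems, $f$ is convex, with minimum $f^*$ attained at a point $x^*$ of norm at most $B$. The bound $\Delta$ is not imposed.

**Theorem 5** (Convex losses, every graph). *Suppose each $F(\cdot;\xi)$ is convex and $L$-smooth, the variance is at most $\sigma^2$, and $\tau=1$. On every connected graph and for every $K\ge CD\log^3K$, $K\ge3$, there is a $K$-round algorithm with $O(1)$ vectors per link per round such that*

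$$\mathbb Ef(\hat x)-f^*\le C\Big(\frac{LB^2\log^6K}{K^2}+\frac{\sigma B\log^{3/2}K}{\sqrt{nK}}\Big).$$

Up to logarithms, this is the rate of accelerated mini-batch SGD on the complete graph.

**Theorem 6** (Convex objective, every schedule). *Suppose $f$ is $L$-smooth, the variance is at most $\sigma^2$, $\ell=\infty$ and $\epsilon\le LB^2$. Use Algorithm 2 to execute accelerated SGD [Lan, 2012] with*

$$T=\big\lceil C\sqrt{LB^2/\epsilon}\,\big\rceil\ \text{ steps and batch size }\ b=1+\big\lfloor C\sigma^2B^2/(\epsilon^2T)\big\rfloor .$$

*If $kT$ batches of size $b$ fit in $G$, then $\mathbb Ef(\hat x)-f^*\le\epsilon$. Otherwise, in sufficiently large dimension, every algorithm on $G$ has expected error at least $c\epsilon/k^4$ on some such problem.*

## 5 Conclusion

With a shared distribution, the power of a distributed system is determined by the sequences of mini-batches it can collect. One asynchronous algorithm realizes this power on all systems. With smooth samples, every connected network realizes the power of a fully connected one, while each link carries only a few vectors per round.

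**Limitation and Future Work** Our bounds match only up to logarithmic factors, and the lower bounds need high dimension. The pools in Algorithm 2 may hold one partial sum per worker, so small messages are guaranteed only on fixed graphs. There we use a spanning tree whose root holds the iterate. For Strategy-2 we prove only an upper bound.

# Supplemental Materials: Proofs

Lemmas 7 and 8 give the upper bounds. Lemma 9 turns a sequence that does not fit into a lower bound.

**Lemma 7.** *Algorithm 1, with any $S\ge\max\{1,4\sigma^2/\epsilon\}$, satisfies $\mathbb E\|\nabla f(\hat x)\|^2\le3\epsilon/4$. This also holds under Strategy-2 if every step with $\nu(t)\ge j_0$ takes equally many samples from all nodes. Here $j_0$ is the least $j\ge0$ such that $j\ge J$ or $2^{j+1}\delta>L$.*

*Proof.* Smoothness and $L\gamma=1/4$ give

$$f(x_{t+1})\le f(x_t)-\tfrac\gamma2\|\nabla f(x_t)\|^2-\tfrac{3\gamma}8\|g_t\|^2+\tfrac\gamma2\|g_t-\nabla f(x_t)\|^2 .$$

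Put $Q=\sum_{t<T}\mathbb E\|g_t\|^2$. Summing over $t$,

$$\sum_{t<T}\mathbb E\|\nabla f(x_t)\|^2\le8L\Delta-\tfrac34Q+\sum_{t<T}\mathbb E\|g_t-\nabla f(x_t)\|^2.\tag2$$

The *ancestors* of $t$ are $t$ itself and the indices obtained by repeating $s\mapsto s-2^{\nu(s)}$ until $\nu(s)\ge J$. The error $g_t-\nabla f(x_t)$ is the sum of the batch errors at these ancestors. Write it as $M_t+B_t$, where $M_t$ collects the conditionally centered parts and $B_t$ the conditional biases.

The terms of $M_t$ are orthogonal. An ancestor with $\nu(s)\ge J$ contributes at most $\sigma^2/S$ to $\mathbb E\|M_t\|^2$. One with $\nu(s)=j<J$ contributes at most

$$\frac{\ell^2}{b_s}\mathbb E\|x_s-x_{s-2^j}\|^2\le\frac{L^2\gamma^2}{J2^j}\sum_{s-2^j\le u<s}\mathbb E\|g_u\|^2 .$$

Such an $s$ is an ancestor of at most $2^j$ indices. For fixed $j$, the ranges of $u$ are disjoint. Hence $\sum_t\mathbb E\|M_t\|^2\le T\sigma^2/S+Q/16$.

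The bias vanishes under Strategy-1 and when $j_0=0$. Otherwise $q=2^{j_0}$ satisfies $q\delta\le L$. Only ancestors with $\nu(s)<j_0$ are biased, each by at most $\delta\|x_s-x_{s-2^{\nu(s)}}\|$. Therefore

$$\|B_t\|\le\delta\gamma\sum_{q\lfloor t/q\rfloor\le u<t}\|g_u\|,\qquad\sum_t\mathbb E\|B_t\|^2\le\delta^2\gamma^2q^2Q\le Q/16 .$$

The last sum in (2) is thus at most $2T\sigma^2/S+Q/4$. Dividing by $T$ gives $\mathbb E\|\nabla f(\hat x)\|^2\le8L\Delta/T+2\sigma^2/S\le3\epsilon/4$. □

**Lemma 8.** *Suppose the sequence $b_0,\dots,b_{T-1}$, with each term repeated $k$ times in place, fits in $G$. Then Algorithm 2 reaches level $T$ with probability at least $1-1/(8N^2)$. This event depends only on the priorities. Given priorities for which it occurs, the output is distributed as in a sequential run of the batch method with batch sizes at least $b_t$.*

*Proof.* The schedule and the priorities determine which events create versions and which answers enter each pool. Sample values play no role in this. Each event samples for at most one version, so the ancestors of the output version use disjoint sets of independent samples. This proves the last two claims.

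Treat the output as a final event. Let $V(v)$ be the version held at $v$ after Line 2. Its rank is nondecreasing along $\prec$. Fix intervals $[a_i,a_i']$, $i\le kT$, that witness the fit, and let $a_{kT+1}$ be the output event.

*Each interval forces an improvement.* Suppose $V(a_i)$ has level $t<T$ and $|[a_i,a_i']|\ge b_t$. If $V(a_{i+1})=V(a_i)$, then every event between them holds this version. All answers from $[a_i,a_i']$ are then in its pool at $a_{i+1}$, so Line 2 creates a new version there. This is a contradiction, so $V(a_{i+1})$ is strictly better than $V(a_i)$.

*Few improvements stay within one level.* Draw independent priorities in advance for every pair of an event and a level. An event can create a version of level $t$ only if none was created in its past. In that case its past involves only lower levels. By induction along $\prec$, the set of creators of level $t$ is determined by the priorities of levels below $t$.

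Condition on those priorities. Order the creators of level $t$ in $G$ by the first $i$ for which they precede or equal $a_i$, breaking ties in a fixed way. Their priorities are i.i.d. in this order. Every improvement within level $t$ along $a_1,a_2,\dots$ requires a new record value.

The number $X$ of records among at most $N$ i.i.d. uniform variables is a sum of independent Bernoulli$(1/i)$ variables. Thus $\mathbb E2^X\le\prod_{i\le N}(1+1/i)=N+1$. Since $T\le N$, with probability at least

$$1-N(N+1)2^{-k}\ge1-1/(8N^2)$$

every level has fewer than $k$ such improvements. On this event, induction on $t$ shows that $V(a_{kt+1})$ has level at least $t$. □

**Lemma 9.** *Suppose $b_1,\dots,b_r$ does not fit in $G$, where $r\le N+1$. Let the sample be $\xi\in\{0,1\}^M$, with $\mathbb P(\xi_i=1)=p_i$. Suppose $\{1,\dots,M\}$ contains sets $I_1<\dots<I_r$ of size $k$ such that $p_i\le1/b_q$ for $i\in I_q$.*

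*Let $F_U$ be losses indexed by orthonormal tuples $U=(u_1,\dots,u_M)$ in $\mathbb R^d$. Assume there is $\alpha>0$, independent of $d$, with the following property for every $0\le m<M$:*

$(\ast)$ *If $|\langle u_i,x\rangle|\le\alpha\|x\|$ for all $i>m$, then $\nabla F_U(x;\xi)$ equals a fixed function $O_m$ of $x$, $\xi$ and $u_1,\dots,u_{m+\xi_{m+1}}$.*

*Then, for all large $d$ and every algorithm on $G$, there is $U$ for which $|\langle u_M,\hat x\rangle|\le\alpha\|\hat x\|$ with probability at least $1/2$.*

*Proof.* Define, from the samples alone,

$$m^-(v)=\max_{u\prec v}m(u),\qquad m(v)=m^-(v)+\xi_{v,\,m^-(v)+1},$$

with $\max\emptyset=0$ and $\xi_{v,M+1}=0$.

We first show that $\max_vm(v)<M$ with probability at least $3/4$. A minimal event with $m(v)\ge i$ has $m^-(v)=i-1$ and $\xi_{v,i}=1$. So if $M$ is reached, working backwards gives a chain $v_1\prec\dots\prec v_M$ with $\xi_{v_i,i}=1$ for all $i$. Since the sequence does not fit, some interval $[v_{\min I_q},v_{\max I_q}]$ has fewer than $b_q$ events.

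Fix $q$ and an interval with fewer than $b_q$ events. It contains at most $b_q^k/k!$ chains of length $k$. Different events have independent samples, so each chain has the required bits with probability at most $b_q^{-k}$. A union bound over $q$ and the two endpoints gives probability at most $(N+1)N^2/k!\le1/4$.

Now draw $U$ uniformly. Condition on the algorithm's coins and on samples with $\max_vm(v)<M$. Consider a modified run in which event $v$ is answered by $O_{m^-(v)}$. By induction, its queries at $v$ depend only on $u_1,\dots,u_{m^-(v)}$, and its output depends only on $u_1,\dots,u_{M-1}$.

Given these vectors, each later $u_i$ is uniform on the unit sphere of a subspace of dimension at least $d-M$. It therefore violates the angle condition with probability at most $1/(\alpha^2(d-M))$. There are at most $(2N+1)M$ such conditions, so for large $d$ all of them hold with probability at least $3/4$. In that case $(\ast)$ shows that the modified and true runs coincide. Since $(3/4)^2>1/2$, averaging over $U$ proves the lemma. □

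**Proof to Theorem 1(a).** The restriction on $\epsilon$ gives $w(S)\le1+2L\Delta/\epsilon\le T$. The definition of $J$ gives $w(S)\le2^J\le2w(S)$. The hypothesis gives $T\le\mathsf P\le N+1$, so $J\le k$. All batch sizes are at most $\max\{1,J\}S\le1+Ck\sigma^2/\epsilon$.

At most $T/2^j$ indices $1\le t<T$ have $\nu(t)\ge j$. A step with $\nu(t)=j<J$ has weight at most $2^j\sqrt{2J}$. Hence

$$\sum_{t<T}w(b_t)\le w(S)+T+\sqrt2\,J^{3/2}T.\tag3$$

After $k$-fold repetition the total weight is still below $\mathsf P(G,Ck\sigma^2/\epsilon)$, so the repeated sequence fits. Apply Lemmas 7 and 8. Since $\|\nabla f(0)\|^2\le2L\Delta$ and $N\ge T$, failure to reach level $T$ adds at most $2L\Delta/(8N^2)\le\epsilon/4$ to the error. □

**Proof to Theorem 1(b).** Put $a=8\sqrt\epsilon$ and $S'=1+\lfloor c\sigma^2/\epsilon\rfloor$. Take a sequence $b_1,\dots,b_r$ attaining $\mathsf P=\mathsf P(G,c\sigma^2/\epsilon)$. By minimality, $r\le N+1$.

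*Step 1: scales.* Let $j(b)=\lceil\log_2w(b)\rceil$. Replace each $b_q$ by $k$ copies of the string

$$0,1,\dots,j(b_q),\dots,1,0 .$$

This gives *classes* $j_1,\dots,j_M$ with $|j_{i+1}-j_i|\le1$ and $\sum_i2^{j_i}\le6k\mathsf P$. For a large absolute constant $C_0$, set

$$\beta_j=\min\{S',4^j(\ell/L)^2\},\qquad p_i=1/\beta_{j_i},\qquad\lambda_i=C_0a2^{j_i}/L .$$

Let the bits $\xi_i$ be independent. Since $\beta_{j(b_q)}\ge b_q$, the peaks of the strings provide the sets $I_q$ of Lemma 9. Summing a geometric series gives $\sum_{j\le j(S')}\beta_j\le3S'$.

*Step 2: the function.* Fix a $C^\infty$ nondecreasing $\chi$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. As $\chi\ge0$ and $\chi''$ is bounded, $(\chi')^2\le C\chi$. Define

$$s(y)=\int_{-\infty}^y\big(1-\chi(|t|-1)\big)\,dt,\qquad\varphi(y)=\int_0^y\chi(|t|-1)\big(1-\chi(t-3)\big)\,dt .$$

Both functions are nondecreasing, at most $4$, and constant on $[4,\infty)$. Moreover $s\ge0$, $\varphi=0$ on $[-1,1]$, and $s'+\varphi'=1$ on $(-\infty,3]$.

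For $z\in\mathbb R^M$, put $y_i=z_i/\lambda_i$, $y_0=3$ and $A_i=\chi(y_{i-1}-2)$. Define

$$H(z)=-a\sum_i\lambda_i\big(\varphi(y_i)+A_is(y_i)\big),\qquad\Theta_i=1-\chi\Big(\sum_{i'>i:\ j_{i'}=j_i}\chi(y_{i'-1}-1)\Big),$$

$$h_i(z)=-a\lambda_iA_is(y_i)\Theta_i,\qquad H(z;\xi)=H(z)+\sum_i\Big(\frac{\xi_i}{p_i}-1\Big)h_i(z).$$

*Step 3: the mean.* Adjacent scales differ by a factor of at most $2$. The Hessian of $H$ is therefore tridiagonal with entries at most $CL/C_0$ in absolute value. Also,

$$H(0)-\inf H\le8a\sum_i\lambda_i\le48C_0a^2k\mathsf P/L\le\Delta$$

if $c$ is small relative to $1/C_0$.

Every partial derivative $\partial_iH$ lies in $[-Ca,0]$ and vanishes when $y_i\ge4$. If $y_M<3$, the first $i$ with $y_i<3$ has $A_i=1$, so $\partial_iH\le-a$. Hence

$$\langle z,\nabla H(z)\rangle\ge-Ca\sum_i\lambda_i,\qquad\text{and}\qquad\|\nabla H(z)\|\ge a\ \text{ if }y_M<3.\tag4$$

*Step 4: the noise.* At any point, at most one $h_i$ in each class has a nonzero gradient or Hessian. To see this, note that all derivatives of $h_i$ vanish unless $y_{i-1}>2$. If $i$ is the largest index of its class with $y_{i-1}>2$, then $\Theta_{i'}$ vanishes near the point for every smaller $i'$ of that class.

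Where the derivatives of $\Theta_i$ are nonzero, its inner sum is at most $1$. By $(\chi')^2\le C\chi$, the gradient and Hessian of $\Theta_i$ in the variables $y$ have norm at most $C$. Every coordinate on which $h_i$ depends has a scale within a factor $2$ of $\lambda_i$. Thus

$$\|\nabla h_i\|\le Ca,\qquad\|\nabla^2h_i\|\le Ca/\lambda_i .$$

The variance of $\nabla H(z;\xi)$ is zero if $S'=1$. Otherwise $S'\le2c\sigma^2/\epsilon$, and the variance is at most $Ca^2S'\le\sigma^2$.

For a vector $v$, let $v_{(j)}$ be its restriction to the coordinates used by the $h_i$ of class $j$. Coordinate $i$ is used only by the classes $j_i$ and $j_{i+1}$. By independence of the bits, for $\ell<\infty$,

$$\mathbb E\big\|(\nabla^2H(z;\xi)-\nabla^2H(z))v\big\|^2\le\sum_j\beta_j\frac{CL^2}{C_0^24^j}\|v_{(j)}\|^2\le\frac{C\ell^2}{C_0^2}\|v\|^2 .$$

Integrate along segments and take $C_0$ large. Then $H(\cdot;\xi)$ satisfies Assumption 1 with $L/2$ and $\ell/2$ in place of $L$ and $\ell$.

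*Step 5: rotation.* For a large $R$, put $\rho(x)=x/\sqrt{1+\|x\|^2/R^2}$ and

$$F_U(x;\xi)=H(U^\top\rho(x);\xi)+\frac a{2R}\|x\|^2 .$$

The map $\rho$ is $1$-Lipschitz, its second derivative is $O(1/R)$, and $\nabla H(\cdot;\xi)$ is bounded. So $F_U$ satisfies Assumption 1 when $R$ is large, independently of $d$.

Choose $\alpha$ with $\alpha R<\min_i\lambda_i$. Under the hypothesis of $(\ast)$, we have $|y_i|<1$ for all $i>m$ at $z=U^\top\rho(x)$. Near such a point, all terms with $i\ge m+2$ vanish, $\varphi(y_{m+1})=0$ and $\Theta_{m+1}=1$. Hence $H(z;\xi)$ is a function of $\xi,y_1,\dots,y_m$ plus

$$-\frac{\xi_{m+1}}{p_{m+1}}\,a\lambda_{m+1}A_{m+1}s(y_{m+1}).$$

This proves $(\ast)$. By Lemma 9, for some $U$ the output has $|y_M|<1$ with probability at least $1/2$.

We claim that $\|\nabla f(x)\|\ge a/4$ at every such point.

- If $\|x\|\le R/3$, the eigenvalues of $D\rho(x)$ are at least $(10/9)^{-3/2}>0.85$. Then (4) gives $\|\nabla f(x)\|\ge0.85a-a/3$.
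- If $\|x\|>R/3$, use $D\rho(x)x=\rho(x)/(1+\|x\|^2/R^2)$. By (4), the radial derivative of $f$ is at least $a/3-Ca\sum_i\lambda_i/R$. This exceeds $a/4$ for large $R$.

Therefore $\mathbb E\|\nabla f(\hat x)\|^2\ge a^2/32=2\epsilon$. □

**Proof to Corollary 2.** The hypothesis of Theorem 1(b) must fail at accuracy $\epsilon/(Ck^{7/2})$. Thus

$$\mathsf P(G,cCk^{7/2}\sigma^2/\epsilon)>cCk^{5/2}L\Delta/\epsilon .$$

For large $C$, monotonicity of $\mathsf P$ gives the hypothesis of Theorem 1(a). □

**Proof to Theorem 3.** (a) Root a breadth-first tree at the prescribed node, which runs Algorithm 1. The root computes a batch of size $b\le\tau$ by itself. This uses a fraction $b/\tau\le\sqrt{b/\tau}$ of a round.

For $b>\tau$, use the first $m=\min\{n,\lceil\sqrt{b/\tau}\rceil\}$ nodes in breadth-first order. They form a subtree of depth less than $m$. Send the query points down this subtree, draw $\lceil b/m\rceil$ samples at each node, and sum the results on the way up. Each link carries $O(1)$ vectors, and the batch takes $O(\sqrt{b/\tau}+b/(n\tau))$ rounds.

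Since $\ell=L$, we have $\sqrt S\le2^J\le2\sqrt S$. Counting as in (3),

$$\sum_t\sqrt{b_t}\le\sqrt S+CT(1+J)^{3/2},\qquad\sum_tb_t\le S+CT(1+J)\sqrt S .$$

The total number of rounds is therefore

$$O\Big(1+\sqrt{\frac S\tau}+\frac S{n\tau}+\frac{T(1+J)^{3/2}}{\sqrt\tau}+\frac{T(1+J)\sqrt S}{n\tau}\Big).\tag5$$

Finally, use $\sqrt S\le1+2\sigma/\sqrt\epsilon\le T$ and $J=O(\Lambda)$.

(b) Raising $S$ to $D^2\tau$ keeps $J=O(\Lambda)$. Since $D\le n$, it adds $O(D+T\Lambda/\sqrt\tau)$ to the bound just obtained.

Collect the batches with $\nu(t)\ge j_0$ from all nodes, as Lemma 7 requires. Each costs $O(D)$ additional rounds. Their number is at most

$$1+\frac T{2^{j_0}}\le1+\frac T{D\sqrt\tau}+\frac{2T\delta}L,$$

which gives the claim.

(c) Put $P_0=cL\Delta/(k\epsilon)$ and $S'=1+\lfloor c\sigma^2/\epsilon\rfloor$, with $c$ from Theorem 1(b). By that theorem, every sequence with terms at most $S'$ that does not fit has weight above $P_0$. The assumptions give $\tau+1\le S'$ and $\sqrt{S'}\le P_0/2$.

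An interval within one round belongs to one node, so it has at most $\tau$ events. Hence $K$ batches of size $\tau+1$ do not fit, and $K\sqrt{\tau+1}\ge P_0$.

By counting events, $\lfloor N/S'\rfloor+1$ batches of size $S'$ do not fit either. Thus $N/\sqrt{S'}+\sqrt{S'}\ge P_0$, and

$$N\ge P_0\sqrt{S'}/2.\tag6$$

Since $N\le n\tau K$, these two inequalities give the two terms of $K^*$. □

**Proof to Theorem 4.** The upper bounds follow from Theorem 3(a) and from Lemma 7 with $J=0$. For the lower bounds we may assume $K\le n^3$, so that $k=O(\log n)$. Use $P_0$ and $S'$ as in the previous proof.

(a) Here $P_0=\tilde\Omega(n^2)$ and $S'=\Theta(n^2)$. Let $h=\max\{1,\lfloor m/2\rfloor\}$. An interval whose endpoints are fewer than $h$ rounds apart belongs to one worker and has at most $h$ events. So $\lfloor K/h\rfloor+1$ batches of size $h+1$ do not fit. This gives $(K/h+1)\sqrt{h+1}\ge P_0$, and hence $K\ge cP_0\sqrt m$.

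Inequality (6) with $N\le mK$ gives $K\ge cP_0n/m$. Finally, $\max\{\sqrt m,n/m\}\ge n^{1/3}$.

(b) Here $w\equiv1$, $P_0=\tilde\Omega(n)$ and $S'=\Theta(n)$. On a ring, an interval spanning $r$ rounds has at most $2r^2$ events. So at most $K\sqrt{2/S'}$ batches of size $S'$ fit, and $K\sqrt{2/S'}+1\ge P_0$. □

**Proof to Theorem 5.** *The method.* Choose $J$ with $D\le2^J<2D$, and let $T=\lfloor cK/(J+1)\rfloor$. Set

$$\theta=\frac{8(J+1)\ln T}T,\qquad L'=L+\frac\sigma{B\sqrt{n\theta^3}},\qquad\eta=\frac1{96L'\theta},\qquad\mu=\frac\theta{\eta(1-\theta)} .$$

The assumption on $K$ gives $\theta\le1/2$ and $T\ge8D\ln T$. For $0\le j\le J$, let $w_j=2^{-j}/Z$, where $Z=\sum_{i\le J}2^{-i}\in[1,2)$.

Put $x_t=z_t=0$ for $t\le0$. For each $j$, divide the integers into blocks $(q2^j,(q+1)2^j]$. At step $t$, let $x^j$ and $z^j$ be the averages of $x_s$ and $z_s$ over the block preceding the one that contains $t$. Put $\bar x=\sum_jw_jx^j$ and $\bar z=\sum_jw_jz^j$, and update

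$$y=(1-\theta)\bar x+\theta\bar z,\qquad z_t=(1-\theta)(\bar z-\eta g),\qquad x_t=(1-\theta)\bar x+\theta z_t .$$

To define $g$, let $p^0=y$ and $p^j=x^j$ for $j\ge1$. Then $g$ is the sum of the following terms:

- the mean of $\nabla F(p^J;\xi)$ over $n2^J$ samples;
- for each $j<J$, the mean of $\nabla F(p^j;\xi)-\nabla F(p^{j+1};\xi)$ over $4^j$ samples.

Term $j$ is computed at the start of each block of length $2^j$ and reused within that block. As in the proof of Theorem 3, this takes $O(2^j)$ rounds. So $T$ steps take $O(T(J+1))$ rounds, which is at most $K$ for small $c$. The output is $x_T$.

*One step.* Let $\psi(x)=\frac\mu2\|x\|^2$, $\Phi=f+\psi$, and

$$E(x,z)=\Phi(x)-\Phi(x^*)+\tfrac\mu2\|z-x^*\|^2,\qquad D_j=f(x^j)-f(y)-\langle\nabla f(y),x^j-y\rangle\ge0 .$$

Smoothness and convexity at $y$ give

$$f(x_t)\le(1-\theta)\sum_jw_j\big(f(x^j)-D_j\big)+\theta\big(f^*+\langle\nabla f(y),z_t-x^*\rangle\big)+\tfrac{L\theta^2}2\|z_t-\bar z\|^2 .$$

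The point $z_t$ minimizes $\langle g,z\rangle+\psi(z)+\frac1{2\eta}\sum_jw_j\|z-z^j\|^2$, which is $(\mu/\theta)$-strongly convex. Therefore

$$\theta\big(\langle g,z_t-x^*\rangle+\psi(z_t)-\psi(x^*)\big)+\tfrac\mu2\|z_t-x^*\|^2\le\frac\theta{2\eta}\sum_jw_j\big(\|z^j-x^*\|^2-\|z^j-z_t\|^2\big).$$

Write $g-\nabla f(y)=\sum_{j\le J}e_j$, where $e_j$ is the sampling error of term $j$. Add the two inequalities. Using convexity of $\psi$ and of the squared norm, $\theta/\eta=(1-\theta)\mu$, and $L\theta\eta\le1/2$, we obtain

$$E(x_t,z_t)\le(1-\theta)\sum_jw_j\big(E(x^j,z^j)-D_j\big)-\frac\theta{4\eta}\sum_jw_j\|z^j-z_t\|^2-\theta\sum_j\langle e_j,z_t-x^*\rangle.\tag7$$

*The noise.* The point $z^j$ is fixed before the samples of term $j$ are drawn, so $\mathbb E\langle e_j,z^j-x^*\rangle=0$. By Young's inequality, the last two sums in (7) together have expectation at most $\theta\eta\sum_j\mathbb E\|e_j\|^2/w_j$.

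For convex $L$-smooth losses and all points $p,y$,

$$\mathbb E_\xi\|\nabla F(p;\xi)-\nabla F(y;\xi)\|^2\le2L\big(f(p)-f(y)-\langle\nabla f(y),p-y\rangle\big).$$

Hence $\mathbb E\|e_j\|^2\le4L\,4^{-j}\,\mathbb E(D_j+D_{j+1})$ for $j<J$. Since $4^{-j}\le4w_j^2$ and $w_j=2w_{j+1}$, these terms contribute at most

$$48\theta\eta L\sum_jw_j\mathbb ED_j\le(1-\theta)\sum_jw_j\mathbb ED_j,$$

which the terms $-D_j$ in (7) cancel. Term $J$ contributes at most $v:=2\theta\eta\sigma^2/n$. Thus

$$\mathbb E\,E(x_t,z_t)\le(1-\theta)\sum_jw_j\,\mathbb E\,E(x^j,z^j)+v .$$

*Solving the recursion.* The function $E$ is convex, and $(x^j,z^j)$ averages iterates that are fewer than $2^{j+1}$ steps old. Put $\alpha=\theta/(4(J+1))=2\ln T/T$. Then $\alpha2^{J+1}\le1$, so

$$\sum_jw_je^{\alpha2^{j+1}}\le1+4\alpha(J+1)=1+\theta .$$

Also $E(0,0)=f(0)-f^*\le LB^2/2$. Induction on $t$ gives $\mathbb E\,E(x_t,z_t)\le\frac12LB^2e^{-\alpha t}+v/\theta$. Consequently

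$$\mathbb Ef(x_T)-f^*\le\frac{LB^2}{2T^2}+\frac{\sigma^2}{48L'n\theta}+\frac{\mu B^2}2\le C\Big(L\theta^2B^2+\sigma B\sqrt{\theta/n}\Big).$$

Since $\theta\le C\log^3K/K$, the theorem follows. □

**Proof to Theorem 6.** Lan [2012] proves that $T$ steps of accelerated SGD on the ball of radius $B$, with gradient variance at most $\sigma^2/b$, have expected error $O(LB^2/T^2+\sigma B/\sqrt{bT})$. For large $C$ this is at most $\epsilon/2$. If $kT$ batches fit, apply Lemma 8. Failure to reach level $T$ adds at most $LB^2/(16N^2)\le\epsilon/2$.

Suppose they do not fit. Put $M=k^2T$, $A=B/2$, $\kappa=A/(4M^{3/2})$ and $r=\kappa/8$. Let $\beta=Lr$ if $b=1$, and $\beta=\min\{Lr,\sigma/\sqrt b\}$ otherwise. Define

$$h(x)=\max\Big\{\|x\|-2A,\ \max_{i\le M}\big(\langle u_i,x\rangle-i\kappa\big)\Big\},\qquad f(x)=\beta\min_y\Big(h(y)+\frac{\|x-y\|^2}{2r}\Big).$$

The function $f$ is convex, $\beta$-Lipschitz and $L$-smooth. It has the same minimizers as $h$, and $\beta(h-r/2)\le f\le\beta h$. Evaluating at $-A\sum_iu_i/\sqrt M$ gives $f^*\le-\beta A/\sqrt M$. In particular, the minimizers have norm at most $2A=B$.

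Let all bits of $\xi$ equal one Bernoulli$(1/b)$ variable, and put $F_U(x;\xi)=b\,\xi_1f(x)$. The gradient variance is at most $(b-1)\beta^2\le\sigma^2$.

We check $(\ast)$ with $\alpha=\kappa/(40A)$. The gradient $\nabla f(x)$ is determined by the values of $h$ within distance $r$ of $x$. Consider the terms with $i\ge m+2$ on this ball.

- If $\|x\|\le5A$, they are smaller than term $m+1$, because all inner products with index above $m$ lie in $[-\kappa/4,\kappa/4]$.
- If $\|x\|>5A$, they are smaller than the norm term.

So the answer depends only on $u_1,\dots,u_{m+1}$, and it is zero when $\xi_{m+1}=0$.

Apply Lemma 9 to $\min\{kT,N+1\}$ copies of $b$. With probability at least $1/2$, either $\|\hat x\|>5A$ or $|\langle u_M,\hat x\rangle|\le\kappa/8$. In both cases

$$f(\hat x)\ge-\beta(M+1)\kappa\ge-\frac{\beta A}{2\sqrt M}.$$

The expected error is therefore at least $\beta A/(4\sqrt M)$. If $\beta=Lr$, this is at least $cLB^2/M^2\ge c\epsilon/k^4$. Otherwise $b\ge2$, so $bT\le2C\sigma^2B^2/\epsilon^2$, and the error is at least $c\sigma B/\sqrt{bM}\ge c\epsilon/k$. □
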